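\documentclass[11pt]{article}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\let\del\partial
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\betain}{{\beta^{\mathrm{in}}}}
\newcommand{\wpr}{w^{\mathrm p}}
\newcommand{\be}{\mathbf e}
\newcommand{\Err}{\mathcal E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of $H^\beta$ solutions to the 3D Euler
equations with arbitrary Sobolev initial data}
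\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Khor and
Miao: every divergence-free field in $H^\betain(\T^3)$, $\betain>0$, is the
initial value of infinitely many weak solutions of the Euler equations that are
continuous in time with values in $H^\beta$, for some $\beta>0$. The proof is a
convex integration scheme whose step has a single frequency parameter and uses
no gluing, no cutoffs and no singular integrals. It gives the larger range
$\beta<\min(\betain,1)/32$. For mean-free data, the energy at times $t\ge1$ can
be any bounded smooth function with positive infimum.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the incompressible Euler
equations on $\T^3=(\R/\mathbb Z)^3$,
\begin{equation}\label{e:euler}
\left\{\begin{aligned}
\del_t v+\div(v\otimes v)+\nabla P&=0,\\
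\div v&=0,\\
v|_{t=0}&=\vin,
\end{aligned}\right.
\end{equation}
with velocity $v$ and pressure $P$. Our weak solutions are divergence-free
fields $v\in C^0([0,T];L^2)$ that take the initial value and satisfy the first
equation against smooth divergence-free test fields. When $T=\infty$, we read
$[0,T]$ as $[0,\infty)$.

For rough data, the available existence results rest on convex integration,
which goes back to Nash \cite{Nas54} and was brought to fluid mechanics by
De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS10}. Wiedemann \cite{Wie11} used it
to solve \eqref{e:euler} for all data in $L^2$, with a jump in the energy at
$t=0$. Khor and Miao \cite{KM22} showed that if the data have any positive
Sobolev regularity, then the jump can be avoided and some regularity survives.
Their proof combines Isett's gluing \cite{Ise18} with the intermittent scheme of
Buckmaster and Vicol \cite{BV19}. We show that very little of this machinery is
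needed.

\begin{thm}\label{t:main}
Let $T\in[0,\infty]$ and $\betain>0$, and let $\vin\in H^\betain(\T^3)$ be
divergence-free. Suppose that $0<\beta<\min(\betain,1)/32$. Then there are
infinitely many smooth $e:[0,T]\to[0,\infty)$, with $e>\|\vin\|_{L^2}^2$ on
$[1,T]$, for which \eqref{e:euler} has a weak solution
$v\in C^0([0,T];H^\beta)$ satisfying
\[
\int_{\T^3}|v(x,t)|^2\dd x=e(t),\qquad t\in[1,T].
\]
\end{thm}

This contains \cite[Theorem 1.1]{KM22}, which is the same statement for
$\beta<\min(\frac\betain{216},\frac1{66})$. Theorem~\ref{t:precise} below
specifies a large class of profiles $e$ that can be used. The constant $32$ is
not optimised. When the data are not prescribed, much longer arguments reach
every $\beta<1/2$ \cite{BMNV21}.

Several neighbouring results are known. Khor, Miao and Ye \cite{KMY22} treated
H\"older data. Cheskidov, Zeng and Zhang constructed Navier--Stokes solutions
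with continuous energy from all $L^2$ data \cite{CZZ24}, and dissipative Euler
flows in $C^0_tL^2_x$ from a class of rough data \cite{CZZ26}. Very recently,
Demmel and Wiedemann \cite{DW26} gave a short construction of admissible Euler
flows from all $L^2$ data; these are weakly continuous in time, and no Sobolev
regularity is obtained. We do not know of an earlier proof of the theorem of
Khor and Miao other than their own. Subsection~\ref{ss:comparison} compares the
two proofs and gives the origin of the ideas we borrow. No result from the
papers cited is used in our argument.

\section{Outline of the scheme}

Put $s=\min(\betain,1)$. We assume that $\vin$ has mean zero; this is removed in
the proof of Theorem~\ref{t:precise}. We write $\PP$ for the Leray projection,
$(\div M)_i=\sum_j\del_jM_{ij}$, and $|M|$ for the Frobenius norm. The symbol
$\nabla$ is the gradient in space, and $\del$ is the gradient in space and time.
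Constants implied by $\lesssim$ are absolute, except in Lemma~\ref{l:start}.

A \emph{relaxed solution} is a pair consisting of a vector field
$v\in C^0(\R;L^2)$ and a symmetric matrix field $M\in C^0(\R;L^1)$ such that
\begin{equation}\label{e:relaxed}
\left\{\begin{aligned}
\del_tv+\PP\div M=0,\quad \div v&=0 &&\text{for } t>0,\\
v=\vin,\quad M&=\vin\otimes\vin &&\text{for } t\le0,
\end{aligned}\right.
\end{equation}
in the sense of distributions. Its \emph{stress} $R$ is the trace-free part of
$M-v\otimes v$, and its \emph{generalised energy} is
\[
G(t)=\int_{\T^3}\bigl(|v|^2+12|R|\bigr)\dd x .
\]
Thus $R=0$ for $t\le0$, and $v$ solves \eqref{e:euler} if $R\equiv0$.

\subsection{Norms and the main iterative proposition}

For a function $g$ on $\T^3\times\R$ and $h\in\R^4$, let $g^h=g(\cdot-h)$. For
$p\in\{1,2\}$ and $\lambda\ge1$, define
\[
\|g\|_p=\sup_{t\in\R}\|g(t)\|_{L^p},\qquad
\|g\|_{p,\lambda}=\|g\|_p+\sup_{h\ne0}
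\frac{\|g^h-g\|_p}{|h|^{s/5}+\lambda^4|h|}.
\]
The first term in the denominator accommodates the rough data, and the second
accommodates oscillations of frequency up to $\lambda^4$. These norms are
non-increasing in $\lambda$, and
$\|g_1g_2\|_{1,\lambda}\le\|g_1\|_{2,\lambda}\|g_2\|_{2,\lambda}$. Integration in
$x$, and composition with a Lipschitz map that vanishes at $0$, are bounded for
$\|\cdot\|_{1,\lambda}$, uniformly in $\lambda$. Moreover,
\begin{align}
\|g\|_{p,\lambda^2}&\le\|g\|_p+\lambda^{-8}\|\del g\|_p
 &&\text{for smooth } g,\label{e:smooth}\\
\|g^h-g\|_p&\le2\lambda^{-s}\|g\|_{p,\lambda}
 &&\text{for } |h|\le\lambda^{-5}.\label{e:shift}
\end{align}

\begin{prop}\label{p:main}
There is an absolute constant $C_*\ge1$ with the following property. Let
$\lambda\ge2$ be an integer and $K\ge1$. Let $(v,M)$ be a relaxed solution, and
let $E:\R\to\R$ satisfy $E\le0$ on $(-\infty,0]$. Suppose that
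\begin{equation}\label{e:hyp}
\|v\|_{2,\lambda}^2,\ \|M\|_{1,\lambda},\ \|E\|_{1,\lambda}\le K .
\end{equation}
Then there is a relaxed solution $(\tilde v,\tilde M)=(v+w,M+N)$, with $w$ and
$N$ smooth, such that for all $t\in\R$,
\begin{gather}
\|\tilde v\|_{2,\lambda^2}^2,\ \|\tilde M\|_{1,\lambda^2}\le C_*K,
\label{e:new-norms}\\
\|\tilde R(t)\|_{L^1}+\bigl|\tilde G(t)-\max(G(t),E(t))\bigr|
\le C_*K\lambda^{-s},\label{e:new-error}\\
\|w(t)\|_{L^2}^2+\lambda^{-16}\|w(t)\|_{H^1}^2
\le C_*\sup_{t'\le t}\Bigl(\|R(t')\|_{L^1}+(E-G)_+(t')\Bigr).
\label{e:increment}
\end{gather}
Here $\tilde R$ and $\tilde G$ are the stress and generalised energy of
$(\tilde v,\tilde M)$.
\end{prop}

No smallness is assumed. Iterating the proposition gives the following result.

\begin{thm}\label{t:precise}
Let $\vin\in H^\betain(\T^3)$ be divergence-free, with any mean $\bar v$, and
let $0<\beta<s/32$. Let $e:[1,\infty)\to\R$ be bounded and locally Lipschitz,
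with $\inf e>|\bar v|^2$. Then \eqref{e:euler} has a weak solution
$v\in C^0([0,\infty);H^\beta)$ with $\|v(t)\|_{L^2}^2=e(t)$ for all $t\ge1$.
\end{thm}

Since $|\bar v|\le\|\vin\|_{L^2}$, Theorem~\ref{t:main} follows by taking $e$ to
be any constant larger than $\|\vin\|_{L^2}^2$.

\begin{rem}
Theorem~\ref{t:precise} also covers every profile allowed in
\cite[Theorem 2.2]{KM22} (extend $e$ by a constant if $T<\infty$). It removes the
dependence of those profiles on the parameters of the scheme, as asked for in
\cite[Remark 2.3]{KM22}. By the symmetry $v\mapsto\Gamma v(x,\Gamma t)$, the time
$1$ may be replaced by any positive time, so there are infinitely many solutions
on every $[0,T]$ with $T>0$.
\end{rem}

\subsection{Proof of Theorem \ref{t:precise} from Proposition \ref{p:main}}

We may assume that $\bar v=0$. Indeed, if $u$ is the solution for
$\vin-\bar v$ and $e-|\bar v|^2$, then $\bar v+u(x-t\bar v,t)$ is the solution
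for $\vin$ and $e$. Let $m=\inf_{[1,\infty)}e>0$, and extend $e$ to $\R$ by
$e(t)=e(1)t_+$ for $t\le1$.

\emph{Parameters.} Lemma~\ref{l:start} below gives a relaxed solution
$(v_0,M_0)$ that vanishes for $t\ge1$, with $v_0\in C^0(\R;H^s)$ and
\[
K_0:=\|v_0\|_{2,1}^2+\|M_0\|_{1,1}+\sup e+2<\infty .
\]
Fix $\theta\in(32\beta,s)$. For an integer $\lambda_0\ge\max(2,e(1))$, set
\[
\lambda_{q+1}=\lambda_q^2,\qquad \delta_q=\lambda_q^{-\theta},\qquad
K_q=C_*^qK_0 .
\]
As $\lambda_q\ge\lambda_0^{q+1}$, we can take $\lambda_0$ so large that
$\delta_0\le\min(\frac12,m)$ and $C_*K_q\lambda_q^{-s}\le\delta_q/2$ for all
$q\ge0$. Note that $\delta_{q+1}\le\delta_q/2$. The target energy at step $q$ is
\[
E_q=e_q-\delta_q,\qquad
e_q(t)=\inf_{t'\in\R}\bigl(e(t')+\lambda_q|t-t'|\bigr).
\]
(If $e$ is Lipschitz, which is enough for Theorem~\ref{t:main}, then $e_q=e$
once $\lambda_0$ is large.) The function $e_q$ is $\lambda_q$-Lipschitz and
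$0\le e_q\le e_{q+1}\le e$. Hence $E_q\le0$ for $t\le0$, and
$\|E_q\|_{1,\lambda_q}\le K_0$. Also $e_q\ge m$ on $[1,\infty)$, because
$\lambda_0\ge e(1)$. Finally, for each finite $T$ we have $e_q=e$ on
$(-\infty,T]$ as soon as $\lambda_q$ exceeds both $\sup e$ and the Lipschitz
constant of $e$ on $(-\infty,T+1]$.

\emph{Iteration.} By \eqref{e:new-norms}, we can apply
Proposition~\ref{p:main} to $(v_q,M_q)$ with $(\lambda_q,K_q,E_q)$ for
$q=0,1,\dots$ in turn. We obtain relaxed solutions $(v_{q+1},M_{q+1})$, with
$w_{q+1}=v_{q+1}-v_q$ smooth, such that for all $t$,
\begin{equation}\label{e:iter}
\|R_{q+1}(t)\|_{L^1}+\bigl|G_{q+1}(t)-\max(G_q(t),E_q(t))\bigr|\le\delta_q/2 .
\end{equation}

\emph{Convergence.} Fix $T<\infty$. On $(-\infty,T]$ and for large $q$, we have
$e_{q+1}=e_q$, so \eqref{e:iter} gives
\[
E_{q+1}-G_{q+1}\le E_{q+1}-E_q+\delta_q/2\le3\delta_q/2 .
\]
The right side of \eqref{e:increment} for $w_{q+2}$ is therefore at most
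$2C_*\delta_q$. By interpolation,
\[
\sup_{t\le T}\|w_{q+2}(t)\|_{H^\beta}
\lesssim\delta_q^{1/2}\lambda_{q+1}^{8\beta}=\lambda_q^{16\beta-\theta/2},
\]
which is summable. So $v_q$ converges in $C^0([0,T];H^\beta)$, for every finite
$T$, to a divergence-free $v$ with $v(0)=\vin$. If $\varphi$ is a
divergence-free test field supported in $t>0$, then multiples of $\Id$ pair to
zero with $\nabla\varphi$, and \eqref{e:relaxed} gives
\[
\iint v_q\cdot\del_t\varphi+(v_q\otimes v_q+R_q):\nabla\varphi\dd x\dd t=0 .
\]
Since $\|R_q\|_1\to0$, the limit $v$ is a weak solution.

\emph{Energy.} We claim that $G_q\le E_q$ on $[1,\infty)$. For $q=0$, this holds
because $G_0=0\le m-\delta_0$ there. If it holds for $q$, then \eqref{e:iter}
gives
\[
G_{q+1}\le e_q-\delta_q/2\le E_{q+1}\quad\text{on }[1,\infty).
\]
This proves the claim. Now \eqref{e:iter} shows that
$|G_{q+1}(t)-E_q(t)|\le\delta_q/2$ for $t\ge1$. Letting $q\to\infty$ yields
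$\|v(t)\|_{L^2}^2=e(t)$. \qed

\subsection{Sketch of Proposition \ref{p:main} and plan of the paper}

Up to a multiple of $\Id$, the stress is a sum $\sum_kf_k\,k\otimes k$ over six
fixed directions, with $f_k\ge0$. We average $\sqrt{f_k}$ at scale
$\lambda^{-5}$ and use it as the amplitude of a shear flow in the direction $k$,
concentrated in layers with spacing $\lambda^{-6}$ and thickness $\lambda^{-8}$.
The mean of the square of this flow cancels $f_k\,k\otimes k$, and the
oscillating part is absorbed by an explicit stress with zero divergence. All
other interactions are small in $L^1$ because the layers are thin.

Section~\ref{s:prep} constructs $(v_0,M_0)$ and proves two facts about
averaging. Section~\ref{s:increment} defines $(w,N)$ and proves
\eqref{e:new-norms} and \eqref{e:increment}. Section~\ref{s:stress} proves
\eqref{e:new-error}.

\subsection{Comparison with earlier work}\label{ss:comparison}

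Three changes account for most of the simplification over \cite{KM22}.

First, the data are attained exactly from the start. In \cite{KM22}, classical
Euler flows are glued at each step and the data are corrected afterwards. Here
the stress vanishes for $t\le0$ and the amplitudes depend only on the past, so
every increment vanishes at $t=0$. Local well-posedness, stability estimates,
temporal cutoffs and the data corrector are then unnecessary.

Second, we take the square root before we mollify. By Lemma~\ref{l:moll}, this
costs nothing in $L^1$, and all derivatives fall on the mollifier. This replaces
the dyadic stress cutoffs, the $L^\infty$ bounds on the stress and the
higher-order chain rule.

Third, $(w,N)$ is an exact solution of the linear system, obtained by
differentiating scalar potentials. No inverse divergence is needed in the
iteration. The new stress and the energy error are the trace-free part and the
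integrated trace of a single matrix, so one estimate controls both.

The individual devices have precedents. The linear relaxation and its solution
by potentials are due to De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS10}. The
terms containing $A_k$ in \eqref{e:wN} have the form used in
\cite[Lemma 4]{DW26}, and $B_k$ is a classical Airy stress function. Thin shear
layers are the planar version of the Mikado flows of \cite{DS17}, concentrated
as in \cite{MS18}, and were used with small overlaps in \cite{CL22}.
Lemma~\ref{l:moll}(i) plays the role of the decorrelation inequalities of
\cite{BV19,MS18}. The positive part of the energy gap appears in \cite{BV19},
where its square root is mollified in time. Mollifying the coefficients rather
than the equation goes back to \cite{DLS14}, and one-sided mollifiers are
standard for stochastic equations, see \cite{HZZ22}. Finally, \cite{CZZ24} makes
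the stress small near $t=0$ by a time-dependent truncation of the nonlinearity;
Lemma~\ref{l:start} is an explicit linear substitute for that construction.

\section{Initial preparations: starting point and mollification}\label{s:prep}

\subsection{The first relaxed solution}

\begin{lem}\label{l:start}
There is a relaxed solution $(v_0,M_0)$ that vanishes for $t\ge1$, with
$v_0\in C^0(\R;H^s)$ and $\|v_0\|_{2,1}+\|M_0\|_{1,1}<\infty$.
\end{lem}

\begin{proof}
Let $Q=\vin\otimes\vin$. By Plancherel's theorem,
$\|\vin(\cdot-y)-\vin\|_{L^2}\lesssim|y|^s$, and so
$\|Q(\cdot-y)-Q\|_{L^1}\lesssim|y|^s$. Take $\zeta\in C_c^\infty(\{|y|<1/2\})$
with integral $1$, and define
\[
S(x,t)=\int_{\R^3}Q\bigl(x-t_+^{1/5}y\bigr)\zeta(y)\dd y,\qquad
U(t)=\vin-\int_0^{t_+}\PP\div S(t')\dd t' .
\]
Since $t\mapsto t_+^{1/5}$ is $\frac15$-H\"older, we have
$\|S^h-S\|_1\lesssim|h|^{s/5}$ for $|h|\le1$. For $0<t\le1$, Young's inequality
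gives
\[
\|S(t)\|_{H^2}\lesssim(t^{1/5})^{-7/2}\|Q\|_{L^1}\lesssim t^{-7/10}.
\]
Thus $U-\vin$ is bounded and $\frac3{10}$-H\"older as a map from $(-\infty,1]$
to $H^1$. In particular, on this time interval $U$ is continuous in $H^s$, and
its space-time increments are $O(|h|^{s/5})$ in $L^2$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le1/3$ and to $0$ for $t\ge2/3$.
Set
\[
v_0=\chi U,\qquad
M_0=\chi S-\chi'\Delta^{-1}\bigl(\nabla U+\nabla U^{\mathsf T}\bigr).
\]
As $U$ has zero divergence and zero mean,
$\div\Delta^{-1}(\nabla U+\nabla U^{\mathsf T})=U$, and \eqref{e:relaxed}
follows. The norms are finite because $\Delta^{-1}\nabla$ is bounded on $L^2$
and commutes with translations.
\end{proof}

\subsection{Mollification}

From now on, $\lambda,K,v,M$ and $E$ are as in Proposition~\ref{p:main}, and
\[
\ell=\lambda^{-5},\qquad\sigma=\lambda^6 .
\]
Fix a smooth $\psi\ge0$ on $\R^4$ with integral $1$, compactly supported in the
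half of the unit ball where $t>0$. Put $\psi_\ell=\ell^{-4}\psi(\cdot/\ell)$ and
$g_\ell=\int\psi_\ell(h)g^h\dd h$. Then $g_\ell(t)$ depends only on the values
of $g$ before time $t$.

\begin{lem}\label{l:moll}
\textup{(i)} Let $g\in C^0(\R;L^2)$, and let $\omega(x)\ge0$ be continuous and
$\sigma^{-1}\mathbb Z^3$-periodic. Then for $0\le j\le3$ and all $t$,
\[
\int_{\T^3}|\del^jg_\ell(x,t)|^2\,\omega(x)\dd x
\lesssim\ell^{-2j}\,\|\omega\|_{L^1}\sup_{t'\le t}\|g(t')\|_{L^2}^2 .
\]
\textup{(ii)} If $f\ge0$ and $a=(\sqrt f\,)_\ell$, then
$\|a^2-f\|_1\le4\lambda^{-s}\|f\|_{1,\lambda}$.
\end{lem}

\begin{proof}
(i) By the Cauchy--Schwarz inequality,
\[
|\del^jg_\ell(x,t)|^2\lesssim\ell^{-2j-4}
\int_0^\ell\int_{|y|<\ell}|g(x-y,t-\tau)|^2\dd y\dd\tau .
\]
Multiply by $\omega(x)$, integrate in $x$, and replace $x$ by $x+y$. It remains
to note that $\int_{|y|<\ell}\omega(x+y)\dd y\lesssim\ell^3\|\omega\|_{L^1}$.
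This holds because $\sigma\ell\ge1$, so that a ball of radius $\ell$ meets
$O(\sigma^3\ell^3)$ period cells, each of which carries mass
$\sigma^{-3}\|\omega\|_{L^1}$.

(ii) We have $a^2=\iint\psi_\ell(h)\psi_\ell(h')\sqrt{f^hf^{h'}}\dd h\dd h'$. The
geometric mean of two numbers lies between them, so
\[
\bigl|\sqrt{f^hf^{h'}}-f\bigr|\le|f^h-f|+|f^{h'}-f| .
\]
Now integrate and use \eqref{e:shift}.
\end{proof}

\section{Definition of the increment $(w,N)$}\label{s:increment}

\subsection{Shear layers}

Let $\Lambda=\{\be_i\pm\be_j:1\le i<j\le3\}$, where $\be_1,\be_2,\be_3$ is the
standard basis. For $k=\be_i\pm\be_j$, put $n_k=\be_i\mp\be_j$, so that
$k\cdot n_k=0$ and $|k|^2=|n_k|^2=2$. All sums over $k$ run over $\Lambda$.

Fix $\phi\in C_c^\infty((0,1))$ with $\int\phi=0$ and $\int\phi^2=1$. Let
$\phi_\lambda$ be the $1$-periodic function equal to $\lambda\phi(\lambda^2y)$
on $[0,1]$, and define
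\[
W_k(x)=\phi_\lambda(\sigma n_k\cdot x).
\]
For $k\ne k'$, the vectors $n_k$ and $n_{k'}$ are linearly independent. Hence
$x\mapsto(\sigma n_k\cdot x,\sigma n_{k'}\cdot x)$ is a surjective homomorphism
from $\T^3$ to $\T^2$, and so preserves Lebesgue measure. Since
$\|\phi_\lambda\|_{L^1}\le\lambda^{-1}$, we get
\begin{equation}\label{e:thin}
\|W_k\|_{L^1}\le\lambda^{-1},\qquad
\|W_kW_{k'}\|_{L^1}\le\lambda^{-2}\quad(k\ne k').
\end{equation}
Both $\phi_\lambda$ and $\phi_\lambda^2-1$ have mean zero, so there are
mean-free $1$-periodic functions $\Phi,\Psi$ with $\Phi''=\phi_\lambda$ and
$\Psi''=\phi_\lambda^2-1$. A mean-free periodic function is bounded by the $L^1$
norm of its derivative. Also $\|\phi_\lambda\|_{L^2}=1$ and
$\|\phi_\lambda'\|_{L^2}\lesssim\lambda^2$. Therefore
\begin{equation}\label{e:profiles}
\|\Phi^{(i)}\|_{L^2}+\|\Psi^{(i)}\|_{L^1}\lesssim
\begin{cases}1,& i=0,1,2,\\ \lambda^2,& i=3.\end{cases}
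\end{equation}

\subsection{Amplitudes and energy gap}

For $k=\be_i\pm\be_j$, let $l$ be the third index and put
$\gamma_k=\frac12(\pm R_{ij}-R_{ll})$, so that $|\gamma_k|\le|R|$. Comparing
entries and using $\tr R=0$, we find that $\sum_k\gamma_k\,k\otimes k=R$ and
$\sum_kk\otimes k=4\,\Id$. Define
\[
\rho=(E-G)_+,\qquad f_k=|R|+\gamma_k+\frac\rho{12}\ge0,\qquad
a_k=\bigl(\sqrt{f_k}\,\bigr)_\ell .
\]
Then
\begin{equation}\label{e:decomp}
\sum_kf_k\,k\otimes k=R+\Bigl(4|R|+\frac\rho3\Bigr)\Id .
\end{equation}
By \eqref{e:hyp} and the properties of the norms,
$\|f_k\|_{1,\lambda}\lesssim K$. Furthermore,
\[
\sup_{t'\le t}\bigl\|\sqrt{f_k}(t')\bigr\|_{L^2}^2\lesssim
F(t):=\sup_{t'\le t}\bigl(\|R(t')\|_{L^1}+\rho(t')\bigr)\lesssim K .
\]
For $t\le0$ we have $R=0$ and $E\le0\le G$. So $f_k$, and hence $a_k$, vanishes
for $t\le0$.

\subsection{Potentials}

The vector-valued operator
$D_k=\frac12\bigl(k\,(n_k\cdot\nabla)-n_k\,(k\cdot\nabla)\bigr)$ satisfies
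$\div D_kg=0$ for every scalar $g$. Replacing $\nabla$ by $n_k$ in $D_k$ gives
the vector $k$. We set
\[
A_k=\sigma^{-2}a_k\,\Phi(\sigma n_k\cdot x),\qquad
B_k=\sigma^{-2}a_k^2\,\Psi(\sigma n_k\cdot x),
\]
and define
\begin{equation}\label{e:wN}
\begin{aligned}
w&=\sum_k\tfrac12(n_k\cdot\nabla)D_kA_k,\\
N&=\sum_k\Bigl((D_k\otimes D_k)B_k
-\tfrac12(D_k\otimes n_k+n_k\otimes D_k)\del_tA_k\Bigr).
\end{aligned}
\end{equation}
For any scalar $g$, the matrices $(D_k\otimes D_k)g$ and $(n_k\otimes D_k)g$
have zero divergence, while $\div(D_k\otimes n_k)g=(n_k\cdot\nabla)D_kg$.
Moreover, every term of $N$ is a spatial derivative. Hence
\begin{equation}\label{e:linear}
\del_tw+\div N=0,\qquad\div w=0,\qquad\int_{\T^3}N\dd x=0 .
\end{equation}
The fields $w$ and $N$ are smooth and vanish for $t\le0$, and $N$ is symmetric.
Thus $(\tilde v,\tilde M)=(v+w,M+N)$ is a relaxed solution. Its increment has
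the principal parts
\[
\wpr=\sum_ka_kW_k\,k,\qquad
N^{\mathrm p}=\sum_ka_k^2(W_k^2-1)\,k\otimes k .
\]

\begin{lem}[Estimates for the increment]\label{l:increment}
At every time $t$,
\begin{align}
\|w\|_{L^2}+\lambda\|w-\wpr\|_{L^2}+\lambda^{-8}\|\del w\|_{L^2}
&\lesssim F(t)^{1/2},\label{e:w}\\
\|N\|_{L^1}+\lambda\|N-N^{\mathrm p}\|_{L^1}+\lambda^{-8}\|\del N\|_{L^1}
&\lesssim K.\label{e:N}
\end{align}
In particular, \eqref{e:new-norms} and \eqref{e:increment} hold.
\end{lem}

\begin{proof}
Expand a space-time derivative of $A_k$ or $B_k$ of order $r\in\{2,3\}$ by the
Leibniz rule, and consider the terms in which $j$ derivatives fall on the
amplitude. Since $\sigma^{r-j-2}\ell^{-j}=\lambda^{6(r-2)-j}$,
Lemma~\ref{l:moll}(i) gives
\begin{align*}
\bigl\|\sigma^{r-j-2}\,\del^ja_k\;\Phi^{(r-j)}(\sigma n_k\cdot x)\bigr\|_{L^2}
&\lesssim\lambda^{6(r-2)-j}F^{1/2}\,\|\Phi^{(r-j)}\|_{L^2},\\
\bigl\|\sigma^{r-j-2}\,\del^j(a_k^2)\,\Psi^{(r-j)}(\sigma n_k\cdot x)\bigr\|_{L^1}
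&\lesssim\lambda^{6(r-2)-j}F\,\|\Psi^{(r-j)}\|_{L^1}.
\end{align*}
For the first line we took $\omega=|\Phi^{(r-j)}(\sigma n_k\cdot x)|^2$. For the
second we took $\omega=|\Psi^{(r-j)}(\sigma n_k\cdot x)|$, expanded
$\del^j(a_k^2)$, and used the Cauchy--Schwarz inequality. By
\eqref{e:profiles}, the factor multiplying $F^{1/2}$ or $F$ is
\[
O(1)\ \text{ if } r=2,\ j=0;\qquad
O(\lambda^{-1})\ \text{ if } r=2,\ j\ge1;\qquad
O(\lambda^8)\ \text{ if } r=3 .
\]
The entries of $w$ and $N$ are linear combinations of second derivatives of the
potentials. The terms with $j=0$ add up to exactly $\wpr$ and $N^{\mathrm p}$;
there is no such term from $\del_tA_k$, since time derivatives can only fall on
the amplitude. This proves \eqref{e:w}. It also proves \eqref{e:N}, as
$\|\cdot\|_{L^1}\le\|\cdot\|_{L^2}$ and $F+F^{1/2}\lesssim K$.

Finally, \eqref{e:increment} is contained in \eqref{e:w}, and
\eqref{e:new-norms} follows from \eqref{e:smooth}, \eqref{e:hyp}, \eqref{e:w}
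and \eqref{e:N}.
\end{proof}

\section{The new stress error and energy}\label{s:stress}

Define the symmetric matrix $\Err$ by
\begin{equation}\label{e:error-def}
\tilde v\otimes\tilde v=v\otimes v+N+\sum_kf_k\,k\otimes k+\Err .
\end{equation}

\subsection{Estimate of the error}

\begin{prop}\label{p:error}
$\|\Err\|_1\lesssim K\lambda^{-s}$.
\end{prop}

\begin{proof}
Expanding $\wpr\otimes\wpr$, we have
\begin{align*}
\Err={}&(v\otimes w+w\otimes v)
+\sum_{k\ne k'}a_ka_{k'}W_kW_{k'}\,k\otimes k'\\
&+(w\otimes w-\wpr\otimes\wpr)+(N^{\mathrm p}-N)
+\sum_k(a_k^2-f_k)\,k\otimes k .
\end{align*}
The three terms on the second line are $O(K\lambda^{-s})$ in $L^1$, by
\eqref{e:w}, \eqref{e:N} and Lemma~\ref{l:moll}(ii) respectively. The two terms
on the first line are pointwise at most a constant times
\[
|v-v_\ell||w|+|v_\ell||w-\wpr|+\sum_k\bigl(|v_\ell|^2+a_k^2\bigr)|W_k|
+\sum_{k\ne k'}a_k^2|W_kW_{k'}| .
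\]
By \eqref{e:shift}, $\|v-v_\ell\|_2\le2K^{1/2}\lambda^{-s}$, and
$\|v_\ell\|_2\le K^{1/2}$. So the first two products are $O(K\lambda^{-s})$ in
$L^1$ by \eqref{e:w}. The two sums are $O(K\lambda^{-1})$ in $L^1$, by
\eqref{e:thin} and Lemma~\ref{l:moll}(i) with $\omega=|W_k|$ and
$\omega=|W_kW_{k'}|$.
\end{proof}

\subsection{End of the proof of Proposition \ref{p:main}}

By \eqref{e:error-def} and \eqref{e:decomp},
\[
\tilde M-\tilde v\otimes\tilde v
=(M-v\otimes v-R)-\Bigl(4|R|+\frac\rho3\Bigr)\Id-\Err .
\]
The first two terms are multiples of $\Id$. Thus $\tilde R$ is the trace-free
part of $-\Err$, and $|\tilde R|\le|\Err|$. Next, integrate the trace of
\eqref{e:error-def}. Using \eqref{e:decomp} and $\int N\dd x=0$, we obtain
\[
\int_{\T^3}|\tilde v|^2\dd x=G+\rho+\int_{\T^3}\tr\Err\dd x
=\max(G,E)+\int_{\T^3}\tr\Err\dd x .
\]
The left side of \eqref{e:new-error} is therefore $\lesssim\|\Err\|_1$, and
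Proposition~\ref{p:error} completes the proof. \qed

\end{document}
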